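# Krattenthaler's $\tilde A_{n-1}\leftrightarrow\tilde A_{m-1}$ transformation: a proof, with extensions to all profiles and to types B, C, D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler proved an $\tilde A_{n-1}$ summation conjectured by Warnaar, and conjectured that it is the case $m=1$ of a transformation between $\tilde A_{n-1}$ and $\tilde A_{m-1}$ series. We prove this conjecture in a stronger form: the two termination parameters become arbitrary complex numbers, and the series may have an arbitrary cylindric profile. We also prove orthogonal and symplectic counterparts, and interpret the type A series as a weighted count of cylindric partitions.

## 1. Introduction

Throughout, $0<q<1$, $(a)_k=(a;q)_k$, $1/(q)_k=0$ for $k<0$, and ${N\brack r}$ is the $q$-binomial coefficient. The integers $n,m$ are positive and $\kappa=n+m$.

### 1.1 Previous results

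For $S\in\mathbb Z$ put

$$
\begin{aligned}
\Phi^S_{n,m}(u,v)=\sum_{k_1+\dots+k_n=S}&(-1)^{(n-1)S}\,q^{\frac{n\kappa}2\sum k_i^2+m\sum ik_i-m\binom{S+1}2-\frac{nS(S+m)}2}\prod_{i<j}(1-q^{nk_j-nk_i+j-i})\\
&\times\prod_{i=1}^n\frac{(uq^{nk_i+i-S})_\infty\,(vq^{S-nk_i+n-i+1})_\infty}{(q)_\infty\,(uvq^i)_\infty}.
\end{aligned}
$$

Krattenthaler [K] conjectured that

$$\Phi^{S_1}_{n,m}(u,v)=\Phi^{S_2}_{m,n}(u,v)\tag{1}$$

when $u=q^{M_1}$ and $v=q^{M_2}$, with integers $M_1,M_2\ge0$ and $-M_1\le S_1,S_2\le M_2$. The following is known.

* The case $m=1$, where the right side has one term, is the main theorem of [K]. It extends an identity of Milne. As noted in [K], it also follows from work of Schilling and Shimozono.
* The limit $M_2\to\infty$ is due to Gessel and Krattenthaler [GK, Theorem 26]. Their determinant formula for cylindric partitions with bounded entries gives such a one-parameter level–rank duality for every profile; see Foda and Welsh [FW].
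* Warnaar's recent affine Jacobi–Trudi identity [W, Theorem 1.1] identifies $\Phi^0_{n,m}(q^{N-r},q^r)$ with the Hall–Littlewood polynomial $q^{-n\binom r2}P_{(n^r)}(1,q,\dots,q^{N-1};q^m)$. Orthogonal and symplectic analogues of that identity are studied in [W, FGGK].

I know of no proof of (1) in the literature.

### 1.2 New results

A *profile of type $(n,m)$* is a union $I\subset\mathbb Z$ of $n$ residue classes modulo $\kappa$. Its complement $I^c$ is a profile of type $(m,n)$. Enumerate $I$ increasingly as $(p_j)_{j\in\mathbb Z}$, so that $p_{j+n}=p_j+\kappa$. Put $p(s)=p_j$ for $|s-j|<\frac12$, and define

$$A(j,y)=\int_j^y\big(p(s)-p_j\big)\,ds,\qquad B_d(u,v)=\frac{(uq^{1+d})_\infty(vq^{1-d})_\infty}{(q)_\infty(uvq)_\infty}.$$

Note that $B_d(q^{M_1},q^{M_2})={M_1+M_2\brack M_1+d}$. Set

$$F_I(u,v)=\sum_{k_1+\dots+k_n=0}\ \det_{1\le i,j\le n}\Big(q^{\kappa\left(n\binom{k_i}2+ik_i\right)-(nk_i+i-j)p_j}B_{nk_i+i-j}(u,v)\Big).\tag{2}$$

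**Theorem 1.** *For every profile $I$ we have $F_I(u,v)=F_{I^c}(v,u)$, as meromorphic functions on $\mathbb C^2$.*

For example, for $I=\{1,3\}+5\mathbb Z$ and $u=v=q$ this reads
$$(1+q)^2-q^2-q^3=(1+q)^3-(1+q)(q+2q^2).$$
The *block profile* $\{1,\dots,n\}+\kappa\mathbb Z$ gives the following.

**Corollary 2.** *Krattenthaler's conjecture is true. Moreover, (1) holds for all integers $S_1,S_2$ as an identity of meromorphic functions of $u$ and $v$.*

Now suppose that $I$ is symmetric about a point $o_0\in\frac12\mathbb Z$. It is then also symmetric about $o_1=o_0+\kappa/2$. These two reflections act on the indices by $\sigma_0(j)=c-j$ and $\sigma_1(j)=c+n-j$, for some integer $c$.

Given signs $\epsilon_0,\epsilon_1$, let $\epsilon$ be the character of $\Gamma=\langle\sigma_0,\sigma_1\rangle$ with $\epsilon(\sigma_\ell)=\epsilon_\ell$. Let $\mathcal J$ be the set of integers in $[c/2,(c+n)/2]$, with the left endpoint omitted if $\epsilon_0=-1$ and the right endpoint omitted if $\epsilon_1=-1$. Define

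$$G_I^{\epsilon_0,\epsilon_1}(u)=\det_{i,j\in\mathcal J}\Big(\sum_{y=\gamma i\in\Gamma i}\epsilon(\gamma)(-1)^{y-j}q^{A(j,y)}B_{y-j}(u,u)\Big).\tag{3}$$

Each point of the orbit $\Gamma i$ is counted once, and an empty determinant is $1$. Finally put

$$\beta(o,\pm1)=\frac{(\mp q^{1/2})_\infty}{(\mp uq^{1/2})_\infty}\quad(o\notin\mathbb Z),\qquad \beta(o,1)=1,\quad\beta(o,-1)=\frac{(q;q^2)_\infty}{(u^2q;q^2)_\infty}\quad(o\in\mathbb Z).$$

**Theorem 3.** *For every symmetric profile and all signs, using the same centres $o_0,o_1$ for $I$ and $I^c$,*
$$\beta(o_1,\epsilon_1)\,G_I^{\epsilon_0,\epsilon_1}(u)=\beta(o_0,-\epsilon_0)\,G_{I^c}^{-\epsilon_0,-\epsilon_1}(u).$$

For block profiles this is a dimension-changing transformation between hypergeometric series of types B, C and D. To state it, let $h=(n-1)/2$. Let $\rho$ consist of the positive elements of $\{h,h-1,\dots\}$, together with $0$ if $n$ is odd and $\epsilon_0=1$. For $y=(y_i)_{i\in\rho}$ put

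$$\mathcal D(y)=\prod_{i<j}(1-q^{y_j-y_i})(1-q^{y_j+y_i})\prod_i\omega(y_i),\qquad
\omega(y)=\begin{cases}1-\epsilon_0q^y&n\text{ even},\\ 1-q^{2y}&n\text{ odd},\ \epsilon_0=-1,\\ 1&n\text{ odd},\ \epsilon_0=1.\end{cases}$$

For an integer $L\ge0$ put

$$\Psi_{n,m}^{\epsilon_0,\epsilon_1}=\sum_{k\in\mathbb Z^\rho}\frac{\mathcal D\big((nk_i+i)_i\big)}{\mathcal D\big((L+i)_i\big)}\prod_{i\in\rho}\frac{\big((-1)^n\epsilon_0\epsilon_1\big)^{k_i}q^{\frac{n\kappa}2k_i^2+mik_i}\,(q)_{2L+h+i}\,(q)_{h-i}}{(q)_{L+h+nk_i+i}\,(q)_{L+h-nk_i-i}}.$$

Let $\beta_n(\pm1)=(\mp q^{1/2})_L$ for even $n$. For odd $n$ let $\beta_n(1)=1$ and $\beta_n(-1)=(q;q^2)_L$.

**Corollary 4.** $\ \beta_m(\epsilon_1)\,\Psi_{n,m}^{\epsilon_0,\epsilon_1}=\beta_n(-\epsilon_0)\,\Psi_{m,n}^{-\epsilon_1,-\epsilon_0}$.

A *cylindric partition of profile $I$* is a $\kappa$-periodic sequence $\pi=(\lambda^t)_{t\in\mathbb Z}$ of partitions such that $\lambda^t/\lambda^{t-1}$ is a horizontal strip for $t\notin I$, and $\lambda^{t-1}/\lambda^t$ is a horizontal strip for $t\in I$. Let $|\pi|=\sum_{t=1}^\kappa|\lambda^t|$, and let $\max\pi$ be the largest part. We write $(i,j)$ for the cell in row $i$ and column $j$.

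**Theorem 5.** *For every integer $M\ge0$ and every $v$,*
$$F_I(q^M,v)=\sum_{\max\pi\le M}q^{|\pi|}\prod_{\substack{1\le t\le\kappa\\ t\notin I}}\ \prod_{(i,j)\in\lambda^t/\lambda^{t-1}}(1-vq^{j-i}).$$
*In particular, $F_I(q^M,-v)$ has nonnegative coefficients as a series in $q$ and $v$.*

The case $v=0$ is the Gessel–Krattenthaler formula mentioned above.

### 1.3 Method and credit

We attach a linear recurrence to $I$, and show that the recurrences of $I$ and $I^c$ have dual cokernels (Proposition 6). Translations of $I$ then give Theorem 1, and reflections give Theorem 3.

The pairing was suggested by knot theory. For coprime $n,m$, the terminating sum $\Phi^0_{n,m}$ has the form of the Rosso–Jones formula for the $(n,m)$ torus knot. That formula has a Gaussian integral representation symmetric in $n$ and $m$; see [BEM]. No knot theory is used below.

The passage to nonterminating series is Ismail's well-known argument. The determinant (11) and the rotation of summation indices are the tools used in [K].

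## 2. Preliminaries

Let $\mathcal W_S$ be the set of bijections $w:\mathbb Z\to\mathbb Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=nS$. Let $\operatorname{sgn}w$ be the sign of the induced permutation of $\mathbb Z/n\mathbb Z$.

Let $\Sigma$ be a primitive of $p$. Then $A(j,y)=\Sigma(y)-\Sigma(j)-(y-j)p_j$. Also $\Sigma(s+n)-\Sigma(s)=\kappa s+c_0$ for a constant $c_0$, so
$$\Sigma(nk+i)-\Sigma(i)=\kappa\Big(n\binom k2+ik\Big)+kc_0.$$
Expanding the determinants in (2) therefore gives

$$F_I(u,v)=\sum_{w\in\mathcal W_0}\operatorname{sgn}w\prod_{j=1}^nq^{A(j,w(j))}B_{w(j)-j}(u,v).\tag{4}$$

Thus $F_I$ does not depend on the enumeration and is unchanged by translating $I$. Conjugating $w$ by $j\mapsto-j$ shows that $F_{-I}(u,v)=F_I(v,u)$.

We have $A(j,j+d)=\kappa d^2/(2n)+O(|d|)$. On compact sets, the numerator of $B_d$ is bounded in modulus by $c_1^{1+|d|}q^{-d^2/2}$ for some $c_1$. Since $\kappa>n$, the series (3) and (4) converge absolutely. The functions $(uvq)_\infty^\kappa F_I(u,v)$ and $(u^2q)_\infty^{|\mathcal J|}G_I^{\epsilon_0,\epsilon_1}(u)$ are entire.

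The points $q,q^2,\dots$ accumulate at $0$. By the identity theorem, applied in each variable, it suffices to prove Theorems 1 and 3 when $u,v$ are positive integer powers of $q$. They are then polynomial identities in $q^{1/2}$, so we may treat $q$ as an indeterminate.

We work over the principal ideal domain $R=\mathbb Q[q^{\pm1/8}]$, and write $\doteq$ for equality up to a unit of the ring in use. We need one consequence of the Smith normal form:

$(\ast)$ *Over a principal ideal domain, square matrices with isomorphic cokernels have the same determinant up to a unit.*

## 3. Two dual recurrences

Fix $N\ge1$. Let $E$ be the free $R$-module on $e_j$ ($j\in\mathbb Z$), and let $\tilde E$ be the free $R$-module on $e_y$ ($y\in\mathbb Z+N/2$). Define $K:E\to\tilde E$ by

$$Ke_j=\sum_{r=0}^N(-1)^rq^{A(j,\,j+r-N/2)}{N\brack r}e_{j+r-N/2},\qquad H=\operatorname{coker}K.$$

The first and last coefficients of $Ke_j$ are units. Hence any $N$ consecutive $e_y$, together with all the $Ke_j$, form a basis of $\tilde E$. So any $N$ consecutive $e_y$ form a basis of $H$.

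A *symmetry* of $I$ is a map $\gamma:t\mapsto\pm t+\text{const}$ with $\gamma I=I$. It induces a map $\hat\gamma:s\mapsto\pm s+\text{const}$ on indices, with $p(\hat\gamma s)=\gamma p(s)$. Since $A(\hat\gamma j,\hat\gamma y)=A(j,y)$, the action $\gamma e_y=e_{\hat\gamma y}$ satisfies $\gamma K=(\pm1)^NK\gamma$. Thus symmetries act on $H$.

Primes will denote the corresponding objects for $I^c$, which has the same symmetries as $I$.

**A model for $H$.** Let $\nu=(N-1)/2$ and $\Omega=\{-\nu,-\nu+1,\dots,\nu\}$. By the $q$-binomial theorem,

$$P(x):=x^{-\nu}\prod_{b\in\Omega}(x-q^b)=\sum_{r=0}^N(-1)^rq^{r(r-N)/2}{N\brack r}x^{\nu+1-r}.\tag{5}$$

Let $V=x^\nu R[x^{\pm1}]\big/P\,R[x^{\pm1}]$. It has basis $x^a$ ($a\in\Omega$). Let $C$ be multiplication by $x$ on $V$, and define
$$Dx^a=q^{-a}x^a,\qquad Jx^a=x^{-a},\qquad (x^a,x^b)=q^{ab}\qquad(a,b\in\Omega).$$

Both $C$ and $D$ have eigenvalues $q^b$ ($b\in\Omega$), so both have determinant $1$. Since $P(1/x)=(-1)^Nx^{-1}P(x)$, the map $J$ is induced by the substitution $x\mapsto1/x$.

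The symmetric bilinear form $(\cdot,\cdot)$ has nonzero determinant, by Vandermonde. Because $P(q^b)=0$, we have $(f,x^b)=f(q^b)$ for $b\in\Omega$ and any representative $f$. It follows that

$$(Cf,Dg)=(Df,Cg)=(Jf,Jg)=(f,g).\tag{6}$$

Put $U_t=C$ for $t\in I$, and $U_t=D$ for $t\notin I$.

**Proposition 6.** *There are isomorphisms $\phi_\tau:V\to H$, for $\tau\in\mathbb Z+\frac12$, such that:*

*(a) $\phi_{t-1/2}=\phi_{t+1/2}U_t$ for all $t\in\mathbb Z$;*

*(b) $\gamma\phi_\tau=\phi_{\gamma\tau}$ if the symmetry $\gamma$ is a translation, and $\gamma\phi_\tau=\phi_{\gamma\tau}J$ if it is a reflection.*

*Consequently the pairing $H\times H'\to R$ given by $\langle\phi_\tau f,\phi'_\tau g\rangle=(f,g)$ is independent of $\tau$ and invariant under all symmetries of $I$.*

*Proof.* Let $\eta\in\mathbb Z+\frac12$ be determined by $p_{\eta-1/2}<\tau<p_{\eta+1/2}$. Define $\tilde\phi_\tau:x^\nu R[x^{\pm1}]\to\tilde E$ by
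$$\tilde\phi_\tau(x^a)=q^{-a^2/2+\int_\eta^{\eta-a}(p(s)-\tau)\,ds}\,e_{\eta-a}.$$
For $a\in\Omega$, let $\phi_\tau(x^a)$ be the class of this element in $H$. These classes are unit multiples of $N$ consecutive $e_y$, so $\phi_\tau$ is an isomorphism. Substituting $s\mapsto\hat\gamma s$ in the integral proves (b).

If $t\notin I$, then $t-\frac12$ and $t+\frac12$ have the same $\eta$. Hence $\tilde\phi_{t-1/2}(x^a)=q^{-a}\tilde\phi_{t+1/2}(x^a)$, which is (a).

If $t=p_j$, then $\tau=t\pm\frac12$ has $\eta=j\pm\frac12$. For $d\in\mathbb Z+N/2$ we have
$$\int_{j\pm1/2}^{j+d}\big(p(s)-t\mp\tfrac12\big)\,ds=A(j,j+d)\mp\tfrac12\big(d\mp\tfrac12\big).$$
For either sign this gives

$$\tilde\phi_{t\pm1/2}(x^{\pm1/2-d})=q^{A(j,j+d)-d^2/2+1/8}\,e_{j+d}.\tag{7}$$

In particular $\tilde\phi_{t-1/2}(f)=\tilde\phi_{t+1/2}(xf)$.

Now put $d=r-N/2$ in (5). Then $\nu+1-r=\frac12-d$ and $r(r-N)/2=d^2/2-N^2/8$. So (7) gives
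$$\tilde\phi_{t+1/2}(P)=q^{(1-N^2)/8}Ke_j,$$
which vanishes in $H$. In our basis of $V$ we have $Cx^a=x^{a+1}$ for $a<\nu$, and $Cx^\nu=x^{\nu+1}-P$. This proves (a).

Since $\{U_t,U'_t\}=\{C,D\}$, the last assertion follows from (a), (b) and (6). ∎

## 4. Type A

### Proof of Theorem 1

Let $W=U_\kappa\cdots U_2U_1$. We first show that

$$\det(1-zW)=\sum_{M=0}^N(-z)^Mq^{-\kappa M(N-M)/2}F_I(q^M,q^{N-M}).\tag{8}$$

Extend scalars to the fraction field $\mathbb F$ of $R$. Let $z$ act as the symmetry $t\mapsto t+\kappa$, so that $ze_y=e_{y+n}$. Then $E$ and $\tilde E$ are free $\mathbb F[z^{\pm1}]$-modules with bases $e_j$ and $e_{j-N/2}$ ($1\le j\le n$), and $K$ is an $n\times n$ matrix.

By Proposition 6, $\phi_{1/2}=\phi_{\kappa+1/2}W=z\phi_{1/2}W$. So $H$ is isomorphic to $V$ with $z$ acting as $W^{-1}$. This module is the cokernel of $1-zW$ on $V\otimes\mathbb F[z^{\pm1}]$. By $(\ast)$,
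$$\det K\doteq\det(1-zW).$$

On the other hand, expanding the determinant gives

$$\det K=\sum_{M=0}^Nz^M(-1)^{nM}\sum_{w\in\mathcal W_M}\operatorname{sgn}w\prod_{j=1}^nq^{A(j,\,w(j)-N/2)}{N\brack w(j)-j}.\tag{9}$$

Write $w(j)=w_0(j)+M$ with $w_0\in\mathcal W_0$. Then $\operatorname{sgn}w=(-1)^{(n-1)M}\operatorname{sgn}w_0$.

The sequence $p_y-\kappa y/n$ is $n$-periodic, so $\sum_{j=1}^n(p_{w_0(j)+l}-p_j)=\kappa l$ for every integer $l$. With $S=M-N/2$, it follows that
$$\sum_{j=1}^n\big[A(j,w_0(j)+S)-A(j,w_0(j))\big]=\kappa\int_0^S\lfloor s+\tfrac12\rfloor\,ds=\frac\kappa2\lfloor S^2\rfloor=\frac\kappa2\big(\lfloor N^2/4\rfloor-M(N-M)\big).$$

By (4), the right side of (9) is therefore a fixed power of $q$ times the right side of (8). So the two sides of (8) agree up to a unit of $\mathbb F[z^{\pm1}]$. Both are polynomials in $z$ with constant term $1$, because only $w=\mathrm{id}$ contributes to $F_I(1,q^N)$. This proves (8).

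By (6), $(Wf,W'g)=(f,g)$. Hence the eigenvalues of $W'$ are the inverses of those of $W$. Since $\det W=1$, the $M$-th elementary symmetric function of the eigenvalues of $W$ equals the $(N-M)$-th for $W'$. Applying (8) to $I$ and $I^c$ gives
$$F_I(q^M,q^{N-M})=F_{I^c}(q^{N-M},q^M)\qquad(0\le M\le N).$$
By Section 2, this proves the theorem. ∎

### Proof of Corollary 2

For integers $y_1,\dots,y_n$ we claim that

$$\det_{1\le i,j\le n}\big(q^{-j(y_i-j)}B_{y_i-j}(u,v)\big)=q^{-\sum i(y_i-i)}\prod_{i<j}(1-q^{y_j-y_i})\prod_{i=1}^n\frac{(uq^{y_i})_\infty(vq^{n+1-y_i})_\infty}{(q)_\infty(uvq^i)_\infty}.\tag{10}$$

With $Y_i=q^{-y_i}$, the $(i,j)$ entry on the left is
$$\frac{(uq^{y_i})_\infty(vq^{n+1-y_i})_\infty}{(q)_\infty(uvq)_\infty}\;q^{j^2}Y_i\prod_{r=1}^{j-1}(Y_i-uq^{-r})\prod_{s=j+1}^n(1-vq^sY_i).$$
So (10) follows from

$$\det_{1\le i,j\le n}\Big(\prod_{r=1}^{j-1}(Y_i-uq^{-r})\prod_{s=j+1}^n(1-vq^sY_i)\Big)=\prod_{i<j}(Y_j-Y_i)(1-uvq^{j-i}).\tag{11}$$

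To see (11), note that the left side is alternating and of degree at most $n-1$ in each $Y_i$. It is therefore a constant multiple of the Vandermonde product. At $Y_i=uq^{-i}$ the matrix is triangular, which gives the constant.

In $\Phi^S_{n,m}$ put $y_i=nk_i+i-S$. Using $\sum k_i=S$, we find
$$\frac\kappa{2n}\sum(y_i^2-i^2)-\sum i(y_i-i)=\frac{n\kappa}2\sum k_i^2+m\sum ik_i-m\binom{S+1}2-\frac{nS(S+m)}2.$$
Hence, by (10),
$$\Phi^S_{n,m}(u,v)=(-1)^{(n-1)S}\sum_yq^{\frac\kappa{2n}\sum(y_i^2-i^2)}\det\big(q^{-j(y_i-j)}B_{y_i-j}(u,v)\big),$$
where $y_i\equiv i-S\pmod n$ and $\sum y_i=\binom{n+1}2$.

Permuting the $y_i$ cyclically by $S$ places multiplies the determinant by $(-1)^{(n-1)S}$. So $\Phi^S_{n,m}$ is independent of $S$. For $S=0$, the last display is (2) for the block profile $I$, where $p_j=j$ for $1\le j\le n$.

Finally, $-I^c$ is a translate of the block profile of type $(m,n)$. Therefore
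$$\Phi^{S_1}_{n,m}(u,v)=F_I(u,v)=F_{I^c}(v,u)=F_{-I^c}(u,v)=\Phi^{S_2}_{m,n}(u,v).\qquad∎$$

## 5. Types B, C and D

Take $N=2L$ and $u=q^L$ with $L\ge1$, and work over $R$. Now $\tilde E=E$, and $K$ commutes with $\Gamma$.

Since $2$ is a unit, $H=H_\ell^+\oplus H_\ell^-$ for $\ell=0,1$, where $H_\ell^\pm$ is the $\pm1$ eigenmodule of the reflection in $o_\ell$. The same holds for $H'$. By invariance of the pairing, $\langle H_\ell^\pm,H_\ell'^{\mp}\rangle=0$.

Let $\Omega_+=\{\frac12,\frac32,\dots,L-\frac12\}$. Let $\Delta\ne0$ be the Vandermonde determinant of the elements $q^b+q^{-b}$ ($b\in\Omega_+$).

**Lemma 7.** *For $\delta=\pm1$, the modules $H_\ell^\delta$ and $H_\ell'^{\delta}$ are free of rank $L$. The pairing between them has determinant $\doteq\Delta\,\beta(o_\ell,\delta)$.*

*Proof.* Write $o=o_\ell$.

First suppose $o\notin\mathbb Z$. Identify $H$ and $H'$ with $V$ by $\phi_o$ and $\phi'_o$. The reflection acts as $J$ on both. The eigenmodules have basis $x^a+\delta x^{-a}$ ($a\in\Omega_+$), and the pairing matrix is $2(q^{ab}+\delta q^{-ab})$.

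The quotient $(Y^a+\delta Y^{-a})/(Y^{1/2}+\delta Y^{-1/2})$ is a monic polynomial of degree $a-\frac12$ in $Y+Y^{-1}$. So the determinant is
$$\doteq\Delta\prod_{b\in\Omega_+}(1+\delta q^b)=\Delta\,(-\delta q^{1/2})_L.$$

Now suppose $o\in\mathbb Z$. The construction is symmetric in $I$ and $I^c$, so we may assume $o\in I$. Identify $H$ and $H'$ with $V$ by $\phi_{o+1/2}$ and $\phi'_{o+1/2}$. By Proposition 6, the reflection acts as $CJ$ on $H$ and as $DJ$ on $H'$.

The $\delta$-eigenmodule of $DJ$ has basis $q^{-b/2}x^b+\delta q^{b/2}x^{-b}$ ($b\in\Omega_+$).

The map $CJ$ sends $x^{1/2}f(x)$ to $x^{1/2}f(1/x)$. With $X=x+x^{-1}$ we have
$$R[x^{\pm1}]=R[X]\oplus(x-x^{-1})R[X],\qquad P=x^{1/2}\prod_{b\in\Omega_+}(X-q^b-q^{-b}).$$
So the $\delta$-eigenmodule of $CJ$ has basis $x^{1/2}f_i$ ($0\le i<L$), where $f_i=X^i$ for $\delta=1$ and $f_i=(x-x^{-1})X^i$ for $\delta=-1$.

The pairing matrix is $f_i(q^b)+\delta f_i(q^{-b})=2f_i(q^b)$. For $\delta=1$ its determinant is $\doteq\Delta$. For $\delta=-1$ it is $\doteq\Delta\prod_{b\in\Omega_+}(1-q^{2b})=\Delta\,(q;q^2)_L$. ∎

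### Proof of Theorem 3

The module $E/\big((\sigma_0-\epsilon_0)E+(\sigma_1-\epsilon_1)E\big)$ is free on the $e_j$ with $j\in\mathcal J$. In it, $e_{\gamma j}=\epsilon(\gamma)e_j$. The endomorphism induced by $K$ has matrix $(-1)^L$ times the matrix in (3). Its cokernel is
$$H/\big((\sigma_0-\epsilon_0)H+(\sigma_1-\epsilon_1)H\big)=H/\big(H_0^{-\epsilon_0}+H_1^{-\epsilon_1}\big).$$

This is also the cokernel of the projection $\Pi:H_0^{-\epsilon_0}\to H_1^{\epsilon_1}$ along $H_1^{-\epsilon_1}$. By Lemma 7, $\Pi$ is a square matrix. So $(\ast)$ gives
$$\det\Pi\doteq G_I^{\epsilon_0,\epsilon_1}(q^L).$$
In the same way, the projection $\Pi':H_1'^{\epsilon_1}\to H_0'^{-\epsilon_0}$ along $H_0'^{\epsilon_0}$ has cokernel $H'/(H_0'^{\epsilon_0}+H_1'^{\epsilon_1})$, and
$$\det\Pi'\doteq G_{I^c}^{-\epsilon_0,-\epsilon_1}(q^L).$$

For $f\in H_0^{-\epsilon_0}$ and $g\in H_1'^{\epsilon_1}$, orthogonality gives
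$$\langle\Pi f,g\rangle=\langle f,g\rangle=\langle f,\Pi'g\rangle.$$
Take determinants, apply Lemma 7 and cancel $\Delta$. We obtain
$$\beta(o_1,\epsilon_1)\,G_I^{\epsilon_0,\epsilon_1}(q^L)\doteq\beta(o_0,-\epsilon_0)\,G_{I^c}^{-\epsilon_0,-\epsilon_1}(q^L).$$

For integers $y\neq j$ we have $A(j,y)\in\frac12\mathbb Z_{>0}$. So the matrix in (3) has entries in $\mathbb Z[q^{1/2}]$ and reduces to the identity at $q=0$. Both sides above are therefore polynomials in $q^{1/2}$ with constant term $1$. The units of $R$ are monomials, so the two sides are equal. Section 2 extends the identity to all $u$. ∎

### Proof of Corollary 4

Let $I$ be the block profile, with $o_0=(n+1)/2$ and $o_1=n+(m+1)/2$. At $u=q^L$ we have $\beta(o_0,\cdot)=\beta_n$ and $\beta(o_1,\cdot)=\beta_m$.

The map $t\mapsto\kappa+1-t$ takes $I^c$ to the block profile of type $(m,n)$, with the roles of the two centres exchanged. By Theorem 3, it suffices to show that $G_I^{\epsilon_0,\epsilon_1}(q^L)=\Psi_{n,m}^{\epsilon_0,\epsilon_1}$.

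Shift all indices by $-(n+1)/2$. Then $\mathcal J=\rho$, and the orbit of $i$ consists of the points $\pm(nk+i)$. For $|i|,|j|\le h$,
$$A(j,nk+i)=\tfrac12(nk+i-j)^2+m\big(\tfrac12nk^2+ik\big).$$
Put $\xi(d)=(-1)^dq^{d^2/2}{2L\brack L+d}=\xi(-d)$. By multilinearity in the rows,

$$G_I^{\epsilon_0,\epsilon_1}(q^L)=\sum_{k\in\mathbb Z^\rho}\mathcal E\big((nk_i+i)_i\big)\prod_{i\in\rho}(\epsilon_0\epsilon_1)^{k_i}q^{m(nk_i^2/2+ik_i)},\tag{12}$$

where $\mathcal E(y)=\det_{i,j\in\rho}\big(\xi(y_i-j)+\epsilon_0\xi(y_i+j)\big)$, halved if $0\in\rho$.

For $|j|\le h$ we have
$$\xi(y-j)=\frac{(-1)^{y-j}q^{y^2/2}(q)_{2L}}{(q)_{L+h+y}(q)_{L+h-y}}\,Q_j(q^y),$$
where
$$Q_j(Y)=q^{j^2/2}Y^{-j}\prod_{s=-h}^{j-1}(1-q^{L-s}Y)\prod_{s=j+1}^h(1-q^{L+s}/Y).$$

The exponents of $Y$ in $Q_j$ lie in $\{-h,\dots,h\}$, and $Q_{-j}(Y)=Q_j(1/Y)$. Put $\delta=(-1)^{n-1}\epsilon_0$. After row and column factors are removed, column $j$ of $\mathcal E$ is $Q_j(Y)+\delta Q_j(1/Y)$, evaluated at $Y=q^{y_i}$. This is a linear combination of the functions $Y^l+\delta Y^{-l}$ with $l\in\rho$.

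By the Weyl denominator formula, $\det_{i,l\in\rho}(q^{ly_i}+\delta q^{-ly_i})$ is a constant multiple of $q^{-\sum iy_i}\mathcal D(y)$. Hence
$$\mathcal E(y)=c_2\,\mathcal D(y)\prod_{i\in\rho}\frac{(-1)^{y_i-i}q^{(y_i-i)^2/2}}{(q)_{L+h+y_i}(q)_{L+h-y_i}},$$
with $c_2$ independent of $y$.

At $y_i=L+i$ the matrix is triangular and $\mathcal E=\xi(L)^{|\rho|}$. Therefore
$$c_2=\frac{\prod_{i\in\rho}(q)_{2L+h+i}(q)_{h-i}}{\mathcal D\big((L+i)_i\big)}.$$
Substitution into (12) gives $\Psi_{n,m}^{\epsilon_0,\epsilon_1}$. ∎

## 6. Proof of Theorem 5

The case $M=0$ is trivial. Encode a partition $\lambda$ with $\lambda_1\le M$ by $M$ particles at the distinct positions $s_j=\lambda'_j+M-j\ge0$, where $\lambda'$ is the conjugate partition. Then $\sum_j s_j=|\lambda|+\binom M2$.

A cylindric partition becomes a family of $M$ non-colliding $\kappa$-periodic walks on $\mathbb Z_{\ge0}$. At a time $t\notin I$ each particle stays or moves up by one. At a time $t\in I$ it stays or moves down by one.

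Over one period, give each particle the weight $q^s$ for each time at which it is at position $s$. Give each step $s\to s+1$ the weight $1-\alpha q^{-1-s}$. Let $Z_M(\alpha)$ be the total weight of all families.

Adding the cell $(i,j)$ is an up-step from $s=i-1+M-j$. So, with $\alpha=vq^M$, the theorem states that
$$Z_M(\alpha)=T_M(\alpha),\qquad\text{where}\quad T_M(\alpha):=q^{\kappa\binom M2}F_I(q^M,\alpha q^{-M}).$$

**Both sides are polynomials in $\alpha$ of degree at most $nM$.** A periodic walk makes at most $n$ down-steps per period, and hence at most $n$ up-steps. If it starts at $s$, its weight is $O(q^{(\kappa-n)s})$. This gives both convergence and the degree bound for $Z_M$.

For $T_M$, put $r=M+d$. Then $B_d(q^M,\alpha q^{-M})$ equals $(\alpha q^{1-r})_r/(q)_r$ for $r\ge0$, and vanishes for $r<0$. In each term of (4), the $n$ values of $r$ sum to $nM$.

**Walks below height $N$.** Let $N\ge M$ and $\alpha=q^N$. Consider the basis
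$$g_s=x^{-\nu}\prod_{i=0}^{N-2-s}(xq^{i-\nu}-1)\qquad(0\le s<N)$$
of $V$. The same formula gives $g_{-1}=0$ in $V$. Direct computation gives
$$Cg_s=q^{s-\nu}(g_s+g_{s-1}),\qquad Dg_s=q^{s-\nu}\big(g_s+(1-q^{N-1-s})g_{s+1}\big).$$

These matrices are bidiagonal, so no signs arise in their exterior powers. The total weight of the families confined to $\{0,\dots,N-1\}$ is therefore $q^{\kappa M\nu}\operatorname{tr}\bigwedge^MW$. By (8), this equals $T_M(q^N)$.

**Removing the height restriction.** For $\alpha=q^N$ the step $N-1\to N$ has weight $0$. So a periodic walk of nonzero weight stays either below $N$ or at heights at least $N$. Shifting the upper walks down by $N$ gives
$$Z_M(q^N)=\sum_{l=0}^MT_{M-l}(q^N)\,q^{\kappa Nl}\,Z_l(1).$$

Assume inductively that $Z_l(1)=0$ for $0<l<M$. Then
$$Z_M(\alpha)-T_M(\alpha)=\alpha^{\kappa M}Z_M(1)$$
for infinitely many $\alpha$, and hence identically. The left side has degree at most $nM<\kappa M$. So $Z_M(1)=0$ and $Z_M=T_M$, which completes the induction and the proof. ∎

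## References

[BEM] A. Brini, B. Eynard and M. Mariño, *Torus knots and mirror symmetry*, arXiv:1105.2012.

[FGGK] I. Fischer, M. Gangl, Á. Gutiérrez and N. Kumari, *Character expansions and affine Jacobi–Trudi identities*, arXiv:2610.08500.

[FW] O. Foda and T. A. Welsh, *Cylindric partitions, $W_r$ characters and the Andrews–Gordon–Bressoud identities*, J. Phys. A 49 (2016), 164004; arXiv:1510.02213.

[GK] I. M. Gessel and C. Krattenthaler, *Cylindric partitions*, Trans. Amer. Math. Soc. 349 (1997), 429–479.

[K] C. Krattenthaler, *Proof of a summation formula for an $\tilde A_n$ basic hypergeometric series conjectured by Warnaar*, Contemp. Math. 291 (2001), 153–161; arXiv:math/0209272.

[W] S. O. Warnaar, *Affine Jacobi–Trudi identities and $q,t$-Rogers–Ramanujan identities*, SIGMA (2026), paper 062; arXiv:2511.17034.
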